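\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\W}[1]{{}_0W^{#1}}
\numberwithin{equation}{section}
\title{Well-posedness and qualitative behaviour of the multi-phase Mullins--Sekerka problem with triple lines and quadruple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove local existence and uniqueness of strong solutions to the multi-phase Mullins--Sekerka system in a three-dimensional container. The interfaces may meet along triple lines and at quadruple points, and interfaces and triple lines may end on the wall. All surface tensions and contact angles that give non-degenerate junctions are allowed. We keep the chemical potential in $H^1$, where the junctions impose no conditions on it, and recover the regularity of the interfaces from fractional regularity in time. The main difficulty is a resonance at each vertex: the linearized problem is solvable only under a constraint which the nonlinearity does not respect.

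We then show that local minimizers of the energy are stable and that nearby solutions with the same volumes converge to an equilibrium, provided the wall is analytic or is not touched.
\end{abstract}

\section{Introduction}
This article is about the Mullins--Sekerka flow of $N\ge2$ phases in a bounded, connected, smooth domain $\Omega\subset\R^3$. At time $t$ the domain is divided into open sets $\Omega_1(t),\dots,\Omega_N(t)$ with indicator functions $\chi=(\chi_1,\dots,\chi_N)$. The \emph{face} $\Gamma_{ij}(t)$ separates $\Omega_i(t)$ from $\Omega_j(t)$, and $\Gamma(t)$ is the union of the faces. Generically, three faces meet along triple lines, four triple lines meet at quadruple points, faces reach the wall along contact lines, and triple lines end on the wall. We call triple lines and contact lines \emph{edges}, and their end points \emph{vertices}.

Let $n_{ij}$ be the unit normal pointing into $\Omega_j(t)$, $V_{ij}$ the velocity in this direction, and $H_{ij}=\dv_\Gamma n_{ij}$. The chemical potential $\mu$ has values in $\R^N_0=\{c\in\R^N:\sum c_i=0\}$. The system is
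\begin{subequations}\label{MS}
\begin{align}
\Delta\mu&=0&&\text{in }\Omega\setminus\Gamma(t),\\
\llbracket n_{ij}\cdot\nabla\mu\rrbracket&=V_{ij}(e_i-e_j)&&\text{on }\Gamma_{ij}(t),\\
n_{\partial\Omega}\cdot\nabla\mu&=0&&\text{on }\partial\Omega,\\
\mu_i-\mu_j&=\sigma_{ij}H_{ij}&&\text{on }\Gamma_{ij}(t),\label{GT}\\
\sigma_{ij}n_{ij}+\sigma_{jk}n_{jk}+\sigma_{ki}n_{ki}&=0&&\text{on triple lines},\label{Y1}\\
\sigma_{ij}\,n_{ij}\cdot n_{\partial\Omega}&=\gamma_i-\gamma_j&&\text{on contact lines},\label{Y2}\\
\Gamma(0)&=\Gamma_0.
\end{align}
\end{subequations}
Here $\llbracket\cdot\rrbracket$ is the value in $\Omega_j$ minus the value in $\Omega_i$, and $n_{\partial\Omega}$ is the outer normal. The constants $\sigma_{ij}=\sigma_{ji}>0$ are surface tensions and the $\gamma_i\in\R$ are wall energies.

The first three equations say that $\partial_t\chi=\Delta\mu$ with no flux through the wall, so each phase keeps its volume. Testing with $\mu$ shows that
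\begin{equation}\label{energy}
E(\Gamma):=\sum_{i<j}\sigma_{ij}|\Gamma_{ij}|+\sum_i\gamma_i|\partial\Omega_i\cap\partial\Omega|
\quad\text{satisfies}\quad\frac{d}{dt}E(\Gamma(t))=-\int_\Omega|\nabla\mu|^2 .
\end{equation}

The model goes back to Bronsard, Garcke and Stoth \cite{BGS}. They derived it from the multi-component Cahn--Hilliard equation and constructed distributional solutions, assuming that no area is lost in the limit of a time discretization. For numerical work and a recent account of the literature see \cite{EGN}. For two phases, strong solutions were obtained in \cite{CHY,ES} for closed interfaces and by Abels, Rauchecker and Wilke \cite{ARW} for right-angle contact; weak solutions and weak-strong uniqueness are treated in \cite{HS,FHLS}. Surfaces with triple lines have been evolved by mean curvature \cite{DGK,SW} and by surface diffusion \cite{GG}. These flows are local, and the cited results exclude vertices. We know of no existence or uniqueness theorem for strong solutions of \eqref{MS} in three dimensions once a triple line is present.

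We prove both, with all the junctions listed above (Theorem \ref{main}). The initial partition has to satisfy the angle conditions, but no condition on its curvatures at the junctions. Uniqueness holds independently of the parametrization. We also prove stability of local minimizers of $E$, including degenerate ones (Theorem \ref{stab}). An example is the standard triple bubble, which has two quadruple points.

Our starting point is the idea of \cite{ARW}. There the potential is sought in $L_p(W^2_q)$. The exponent $q<2$ keeps it below the regularity at which the corner imposes a compatibility condition, and a large $p$ restores the regularity of the height function. The reflection argument of \cite{ARW} is not available for general junctions, so we lower the spatial regularity further, to the variational level, and ask for more in time. The transformed potential $w$ and the height function $h$ will satisfy
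\begin{equation}\label{class}
\begin{gathered}
w\in W^{5/12}_2(0,T;H^1(\Omega))\hookrightarrow L_{12}(0,T;H^1(\Omega)),\\
h\in W^{5/4}_2(0,T;L_2)\cap W^{11/12}_2(0,T;H^1)\cap W^{13/24}_2(0,T;C^{1,\alpha}).
\end{gathered}
\end{equation}
In this class maximal regularity follows from an energy estimate and a stationary Schauder estimate. The singularities of $\mu$ at edges and vertices never have to be computed.

One compatibility condition cannot be avoided in this way. Rotations about a vertex are Jacobi fields of degree one, so the linearized angle conditions have a $C^1$ solution only for constrained data. We remove the defect from the nonlinearity, solve the modified problem, and then show that the defect vanishes. The reason is that every such Jacobi field comes from a family of stationary cones. Integrability of this kind is a classical tool for minimal cones \cite{AA}; for polyhedral cones see \cite{CES}.

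\textbf{Outline of this paper.} Section 2 introduces partitions, solutions and function spaces. In Section 3 we describe the partitions near a given one by height functions. Section 4 proves maximal regularity for the linearization, Section 5 treats the nonlinear problem, and Section 6 the behaviour near equilibria. The appendices contain the elliptic estimates and an extension operator for data at the vertices.

\section{Preliminaries and Function Spaces}
\subsection{Regular Partitions and Strong Solutions}
Fix $0<\beta<1$. We denote a partition by the union of its faces.

\begin{definition}
A partition $\Sigma$ is \emph{regular} if there is $f\in C^{1,\beta}(\R^3;\R^N)$ such that $\Omega_i=\{x\in\Omega:f_i(x)>f_j(x)\text{ for all }j\ne i\}\neq\emptyset$ for each $i$, and the following holds at every $x\in\overline\Omega$. Let $I(x)$ be the set of indices for which $f_i(x)$ is maximal, and let $i\in I(x)$. Then the vectors $\nabla(f_j-f_i)(x)$, $j\in I(x)\setminus\{i\}$, together with $n_{\partial\Omega}(x)$ if $x\in\partial\Omega$, are linearly independent.
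\end{definition}

On $\Sigma_{ij}=\{x:i,j\in I(x)\}$ we have $\nabla(f_j-f_i)=\varrho_{ij}n_{ij}$ with $\varrho_{ij}>0$. The differences $f_j-f_i$ and the signed distance $d$ to the wall can be used as coordinates. Hence near each $x\in\Sigma$ there is a $C^{1,\beta}$ chart, with differential $\id$ at $x$, which maps $\Sigma$ to its tangent cone $K_x$. Inside $\Omega$ this cone is a plane, three half planes, or six sectors spanned by four rays. On the wall it is a half plane, or three sectors with a common ray. All sectors have angle less than $\pi$, and the $\Omega_i$ are Lipschitz sets. For equal tensions the interior cones satisfying \eqref{Y1} are those of Taylor's theorem on soap films \cite{Tay}.

Put $\cH=H^1(\Omega;\R^N_0)$ and $H^{-1}=H^1(\Omega;\R^N)^*$. For an $\R^N$-valued function $\varphi$ let $[\varphi]=\varphi_i-\varphi_j$ on the face with index $ij$. Integrals over a partition are sums over the faces with $i<j$. A \emph{deformation} is a bi-Lipschitz map of $\overline\Omega$ onto itself.

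\begin{definition}\label{defsol}
Let $\Gamma_0$ be regular. A \emph{strong solution} of \eqref{MS} on $[0,T]$ is a family $\Gamma(t)=\Phi_t(\Gamma_0)$, with deformations $\Phi_t$ continuous in $t$ in the norm of $W^1_\infty$ and $\Phi_0=\id$, together with $\mu\in L_6(0,T;\cH)$ and $V(t)\in L_2(\Gamma(t))$. We require $\int_0^T|V|_{L_2}^3\,dt<\infty$, $\chi\in W^1_6(0,T;H^{-1})$, and for almost every $t$
\begin{gather}
\langle\partial_t\chi,\varphi\rangle=\int_{\Gamma}V[\varphi]=-\int_\Omega\nabla\mu:\nabla\varphi,\label{S1}\\
\int_\Gamma\sigma\dv_\Gamma\xi+\sum_i\gamma_i\int_{\partial\Omega_i\cap\partial\Omega}\dv_{\partial\Omega}\xi=\int_\Gamma[\mu]\,\xi\cdot n\label{S2}
\end{gather}
for all $\varphi\in H^1(\Omega;\R^N)$ and all Lipschitz vector fields $\xi$ tangent to $\partial\Omega$.
\end{definition}

If the faces are $C^1$ up to their boundaries, \eqref{S2} is equivalent to \eqref{GT}--\eqref{Y2}. This follows from the Gauss--Green formula for continuous fields with divergence in $L_2$, applied on each face.

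\subsection{Spaces on the Reference Partition}
From now on $\Sigma$ is a fixed regular partition satisfying \eqref{Y1} and \eqref{Y2}. Let $\vartheta<\pi$ be the largest angle of a sector at a vertex, or $\vartheta=\pi/2$ if there is no vertex. Fix
\[
0<\alpha<\min\{\beta,\ 1/8,\ \pi/\vartheta-1\},\qquad r=16/7 .
\]
A function $\zeta$ on $\Sigma$ is a family $\zeta_{ij}=-\zeta_{ji}$ of functions on the faces. Norms are taken face by face, and $(\cdot,\cdot)$ is the scalar product of $L_2=L_2(\Sigma)$. We call $\zeta$ a \emph{cocycle} if $\zeta_{ij}+\zeta_{jk}+\zeta_{ki}=0$ on all triple lines. Let $X$, $X_\infty$ and $Y$ be the spaces of cocycles of class $H^1$, $W^1_\infty$ and $C^{1,\alpha}$. The space $Y$ is dense in $X$: logarithmic cut-offs remove the vertices, and along a triple line the constraint is a Dirichlet condition for one linear combination.

Let $Z\subset X^*$ be the space of functionals
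\begin{equation}\label{Z}
\langle g,\eta\rangle=\int_\Sigma F\cdot\nabla\eta+F_0\eta,\qquad F\in C^\alpha,\quad\sup_{x,\rho}\rho^{-\alpha}|F_0|_{L_2(\Sigma\cap B_\rho(x))}<\infty,
\end{equation}
with the quotient norm. Since $\alpha<1/8$, we have $L_r\hookrightarrow Z$.

Let $v$ be a vertex and $\eta$ a Lipschitz cocycle on $K_v$ with compact support. In the chart at $v$,
\begin{equation}\label{blow}
\rho^{-1}\langle g,\eta(\cdot/\rho)\rangle=\int_{K_v}F(v)\cdot\nabla\eta+O(\rho^\alpha)\qquad\text{as }\rho\to0 .
\end{equation}
The limit defines the \emph{vertex trace} $\tr_vg$. It lies in the finite-dimensional space $\mathcal G_v$ of functionals given by fields that are constant on each sector. Put $\mathcal G=\bigoplus_v\mathcal G_v$ and $\tr=(\tr_v)_v$. The trace vanishes on $L_r$. Since $\eta(\cdot/\rho)$ is bounded in $X$, optimizing $\rho$ in \eqref{blow} gives
\begin{equation}\label{trace}
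|\tr g|\le C|g|_{X^*}^{\alpha/(1+\alpha)}|g|_Z^{1/(1+\alpha)} .
\end{equation}
Cutting off constant fields at scale $\rho\le1$ gives right inverses $\mathsf R_\rho:\mathcal G\to Z$ of $\tr$ with
\begin{equation}\label{Rrho}
|\mathsf R_\rho c|_{X^*}\le C\rho|c|,\qquad|\mathsf R_\rho c|_Z\le C\rho^{-\alpha}|c| .
\end{equation}

The principal part of the second variation of $E$ will be
\[
\langle A^\sharp\zeta,\eta\rangle=\int_\Sigma\sigma\varrho^{-2}\nabla\zeta\cdot\nabla\eta .
\]
Let $\mathcal L_v$ be the space of cocycles on $K_v$ that are linear on each sector. Freezing the coefficients at $v$ gives $A_v:\mathcal L_v\to\mathcal G_v$. Choose a complement $\mathcal C_v$ of its range, and let $q$ be the projection of $\mathcal G$ onto $\mathcal C=\bigoplus_v\mathcal C_v$ along these ranges. The compatible data form the space
\[
Z_0=\{g\in Z:q\tr g=0\},
\]
and $p=1-\mathsf R_1q\tr$ projects $Z$ onto $Z_0$.

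Finally let $\Lambda=(1-\Delta_D)^{1/2}$, where $\Delta_D$ is the Dirichlet Laplacian on each face. Then $D(\Lambda)\subset X$, and $D(\Lambda^s)=H^s$ for $s<1/2$. By interpolation, extension by zero maps $D(\Lambda^{1/2})$ on $\Sigma_{ij}$ into $H^{1/2}(\partial\Omega_i)$ and $H^{1/2}(\partial\Omega_j)$. Extend further into $\Omega_i$ and $\Omega_j$, put zero in the other phases, multiply by $(e_i-e_j)/2$, and sum over the faces. This gives a bounded operator
\[
\mathcal J:D(\Lambda^{1/2})\to\cH,\qquad[\mathcal Ju]=u .
\]
As $\Omega$ is connected, $c\in\R^N_0$ and $[c]=0$ imply $c=0$. So $|\nabla\varphi|_{L_2}^2+|[\varphi]|_{L_2}^2$ is equivalent to $|\varphi|^2_\cH$.

\subsection{Fractional Regularity in Time}
Let $0<T\le1$, $0<s<1$, and let $B$ be a Banach space. We extend $u:(0,T)\to B$ by zero to negative times and define $\W s(B)$ by the norm
\[
\|u\|_{s,B}^2=\int_{-\infty}^T\int_{-\infty}^T\frac{|u(t)-u(t')|_B^2}{|t-t'|^{1+2s}}\,dt\,dt' .
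\]
Even reflection at $T$ extends $u$ to $W^s_2(\R;B)$, with a bound independent of $T$. For $s<1/2$ the space embeds into $L_{2/(1-2s)}(0,T;B)$.

\begin{lemma}\label{time}
The following hold with constants independent of $T$.
\begin{enumerate}
\item $\|u\|_{s'}\le CT^{s-s'}\|u\|_s$ if $s'<s$, and $\sup|u|\le CT^{s-1/2}\|u\|_s$ if $s>1/2$.
\item If $|\cdot|_B\le C|\cdot|_{B_0}^{1-\theta}|\cdot|_{B_1}^\theta$, then $\|u\|_{(1-\theta)s+\theta s',B}\le C\|u\|_{s,B_0}^{1-\theta}\|u\|_{s',B_1}^\theta$.
\item For a bounded bilinear product and $s<1/2<s'$, $\|uv\|_s\le CT^{s'-1/2}\|u\|_{s'}\|v\|_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
By scaling we may take $T=1$. Then 1.\ consists of standard embeddings and 2.\ is H\"older's inequality. In 3., the term with the increment of $v$ is controlled by $\sup|u|$. The increment of $u$ over a step $\tau$ is $O(\tau^{s'})$ in $L_2$ and bounded, hence $O(\min\{1,\tau^{2ss'}\})$ in $L_{1/s}$. As $2ss'>s$ and $v\in L_{2/(1-2s)}$, this controls the other term.
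\end{proof}

\section{Reduction to a Fixed Reference Partition}
\subsection{Height Functions}
At a junction, normal motion of one face forces tangential motion of the others. As in \cite{DGK}, we let the tangential motion depend linearly on the heights. Since $\partial_th$ is only in $L_2$, this has to be done without using traces.

\begin{lemma}\label{P}
There is a linear operator $P$ from functions on $\Sigma$ to $\R^N$-valued functions on $\Sigma$ with $[P\zeta]=\zeta$ and the following properties.
\begin{enumerate}
\item $P$ is bounded in $L_s$ for $1\le s\le\infty$.
\item On cocycles, $P$ is bounded in $H^1$, $W^1_\infty$, $C^\beta$ and $C^{1,\alpha}$, and the three traces of $P\zeta$ on a triple line agree.
\item The functional $\eta\mapsto\int_\Sigma\mathsf F:\nabla P\eta+\mathsf F_0\cdot P\eta$ has norm at most $C(|\mathsf F|_{C^\alpha}+|\mathsf F_0|_{L_\infty})$ in $Z$.
\item Near a vertex $v$, $P$ commutes with the dilations of the chart. For $\zeta\in Y$, the $1$-jets of $P\zeta$ at $v$ depend only on those of $\zeta$.
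\end{enumerate}
\end{lemma}
\begin{proof}
We construct operators $P_k$ on the cones and put $P\zeta=\sum_kP_k(\psi_k\zeta)$. Here $(\psi_k)$ is a partition of unity with small supports, and each vertex has a neighbourhood met by only one chart. On a single face $\Sigma_{ij}$ take $\zeta_{ij}e_i$. Three half planes are identified with one, and we take the vector with entries $0,\zeta_{ji},\zeta_{ki}$ at the places $i,j,k$, plus $-(\zeta_{ij}+\zeta_{jk}+\zeta_{ki})e_k$ with the opposite sign on the sheet $\Sigma_{jk}$ if this is needed to get $[P\zeta]=\zeta$; that is, on $\Sigma_{jk}$ the $k$th entry is $\zeta_{ji}-\zeta_{jk}$. The assertions are clear in these cases.

At a vertex, call a sector with one of its two edges a \emph{flag}. If $b,b'$ span the sector and $b$ is the chosen edge, write its points as $\rho((1-\tau)b+\tau b')$ with $\rho\ge0$, $0\le\tau\le1$. Thus $\zeta$ becomes a function $\zeta(\rho,\tau)$ with one component $\zeta_{ij}$, $i<j$, for each flag. It satisfies $\zeta(\rho,1-\tau)=J\zeta(\rho,\tau)$, where $J$ exchanges the two flags of each sector. We treat $\R^N$-valued functions in the same way. Then $[\cdot]$ is a surjective matrix commuting with $J$.

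The cocycle condition reads $\zeta(\rho,0)\in U$ for a subspace $U$. Let $U'$ consist of the $\R^N$-valued families which depend only on the edge of the flag, and $U_0'$ of the constant ones. Then $[U']=U$. Also $[U'_0]=U_0:=\{u\in U:Ju=u\}$, because a cocycle of numbers on $I(v)$ has the form $c_i-c_j$. Choose a right inverse $C_0$ of $[\cdot]$ with $C_0U_0\subset U_0'$ and $C_0U\subset U'$, and put $C_1=JC_0J-C_0$. Then $[C_1\,\cdot\,]=0$, $C_1J=-JC_1$, and $C_1=0$ on $U_0$. Define
\[
P_k\zeta=C_0\zeta+\mathsf TC_1\zeta,\qquad
\mathsf Tu=\tau u+12\tau(1-\tau)\int_0^1(\tau'-\tfrac12)u(\rho,\tau')\,d\tau' .
\]
The result again has the symmetry $\tau\mapsto1-\tau$, so it is a function on the cone. It satisfies $[P_k\zeta]=\zeta$ and $P_k\zeta(\rho,0)=C_0\zeta(\rho,0)$. This gives the agreement of traces, and boundedness in $L_s$ is immediate. Furthermore,
\begin{equation}\label{DT}
\partial_\rho\mathsf Tu=\mathsf T\partial_\rho u,\qquad\rho^{-1}\partial_\tau\mathsf Tu=\tau\rho^{-1}\partial_\tau u+\rho^{-1}\mathsf T'u,
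\end{equation}
where $\mathsf T'$ is the identity plus an integral operator in $\tau$ with polynomial kernel.

For a cocycle, $\zeta(\rho,0)\in U$ and $|(J-1)\zeta(\rho,0)|\le\int_0^1|\partial_\tau\zeta|$. Hence $\zeta(\rho,\tau)$ has distance at most $C\int_0^1|\partial_\tau\zeta|$ from $U_0$, and $|C_1\zeta|\le C\int_0^1|\partial_\tau\zeta|$. With \eqref{DT} this proves boundedness in $H^1$ and $W^1_\infty$.

The operator $P_k$ maps constant cocycles to constants. It maps linear functions to linear functions, since $\mathsf T(\rho(u_0+\tau u_1))=\rho\tau(u_0+u_1)$. It is bounded in H\"older norms on $\{1\le\rho\le2\}$ and commutes with dilations. After subtracting the Taylor polynomial at $v$, scaling therefore gives the bounds in $C^\beta$ and $C^{1,\alpha}$, as well as 4.

In 3., the term with $\mathsf F_0$ is covered by 1. If $\mathsf F$ is constant on each sector, the other term is a combination of integrals of $\eta$ over the edges. It therefore has the form \eqref{Z} with constant $F$. If $\mathsf F(v)=0$, we transpose \eqref{DT}. This gives \eqref{Z} with $F\in C^\alpha$, $F(v)=0$ and $|F_0|\le C\rho^{\alpha-1}$.
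\end{proof}

Regularity of $\Sigma$ and a partition of unity provide a matrix field $Q_0\in C^\beta(\overline\Omega;\R^{3\times N})$ with
\begin{equation}\label{Q0}
\varrho\,n\cdot Q_0c=[c]\quad\text{on }\Sigma,\qquad\nabla d\cdot Q_0c=0\quad\text{near }\partial\Omega,\qquad c\in\R^N .
\end{equation}
Choose a smooth $Q$ with the second property, with $Q=Q_0$ at the vertices and $|Q-Q_0|_{C^\alpha}\le\varepsilon$. The number $\varepsilon$ is fixed, and small in terms of $\Sigma$, $f$, $\alpha$ and $P$.

The curved wall is handled by curvilinear coordinates, as in \cite{Vog,ARW}. For $x$ near $\partial\Omega$ and small $\xi$, let $\tau(x,\xi)=O(|\xi|^2)$ solve $d(x+\xi+\tau\nabla d(x))=d(x)+\nabla d(x)\cdot\xi$. With a cut-off $\psi$ equal to one near the wall, put $\Xi(x,\xi)=x+\xi+\psi(x)\tau(x,\xi)\nabla d(x)$.

Let $\mathcal U$ be a small ball around zero in $X_\infty$. For $h\in\mathcal U$ we extend $Ph$ to a Lipschitz function on $\overline\Omega$ by Whitney's linear operator and set
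\[
\Theta_h(x)=\Xi(x,Q(x)Ph(x)),\qquad\Gamma_h=\Theta_h(\Sigma).
\]
The map $\Theta_h$ is close to $\id$ in $W^1_\infty$ and preserves the wall, so it is a deformation. Let $\chi_h$ be the indicator function of the deformed phases.

\begin{lemma}\label{graph}
If $\Phi$ is a deformation with $|\Phi-\id|_{W^1_\infty}\le\delta$ and $\delta$ is small, then $\Phi(\Sigma)=\Gamma_h$, phase by phase, for some $h$ with $|h|_{X_\infty}\le C\delta^\beta$. If $|\Phi-\id|_{C^{1,\beta}}\le\delta$, then $|h|_Y\le C\delta^{\beta-\alpha}$.
\end{lemma}
\begin{proof}
Put $\Psi_h=\Phi^{-1}\circ\Theta_h$ and $\mathcal T(h)=h+[f\circ\Psi_h]$, which is a cocycle. We work on the set $|h|_{L_\infty}\le C_1\delta$, $|h|_{X_\infty}\le C_2\delta^\beta$. There $|\nabla f\circ\Psi_h-\nabla f|\le C\delta^\beta$ and $\nabla\Psi_h=\nabla\id+Q\nabla Ph+O(\delta)$ along the faces, with constants that may depend on $C_1$. Moreover $\nabla(f_i-f_j)$ is normal to $\Sigma_{ij}$, and $\nabla(f_i-f_j)\cdot Q_0c=-[c]$. For small $\varepsilon$ and $\delta$ we conclude that $\mathcal T$ is a $\frac12$-contraction in $L_\infty$, that $|\mathcal T(0)|_{L_\infty}\le C\delta$, and that
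\[
|\mathcal T(h)|_{X_\infty}\le\tfrac12|h|_{X_\infty}+C\delta^\beta .
\]
Choosing $C_1$ and then $C_2$ large, we obtain a fixed point. In the second case the two errors are also bounded in $C^\beta$, so they are $O(\delta^{\beta-\alpha})$ in $C^\alpha$. The same argument then works in $Y$.

At the fixed point, $f_i=f_j$ on $\Psi_h(\Sigma_{ij})$. Vertices are isolated solutions of their defining equations, so $\Psi_h$ fixes them. Each edge is mapped injectively into the curve prolonging it, by a map close to the identity that fixes its end points. It is thus mapped onto itself. By invariance of domain the same follows for the faces, and then for the phases.
\end{proof}

\subsection{The Transformed System}
Let $\partial_1,\partial_2$ be the derivatives along an orthonormal frame of $\Sigma_{ij}$ oriented by $n_{ij}$. Put $\mathbf n_h=\partial_1\Theta_h\times\partial_2\Theta_h$ and
\[
m(h)\zeta=\mathbf n_h\cdot\frac{d}{d\tau}\Big|_{\tau=0}\Theta_{h+\tau\zeta}=M(h)\cdot P\zeta .
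\]
Here $M(h)$ is a smooth pointwise function of $x$, $n$, $Ph$ and $\nabla Ph$. By \eqref{Q0} and the smallness of $\varepsilon$ and $\mathcal U$,
\begin{equation}\label{mpos}
(m(h)\zeta,\zeta)\ge c|\zeta|_{L_2}^2,\qquad\zeta\in L_2,\ h\in\mathcal U.
\end{equation}
For $\varphi\in H^1(\Omega;\R^N)$ the transport theorem reads
\begin{equation}\label{transport}
\frac d{d\tau}\int_\Omega\varphi\cdot\chi_{h+\tau\zeta}=\big([\varphi\circ\Theta_{h+\tau\zeta}],\,m(h+\tau\zeta)\zeta\big).
\end{equation}

Let $\mathsf n$ be a smooth extension of $n_{\partial\Omega}$. The divergence theorem gives
\begin{equation}\label{Eh}
E(h):=E(\Gamma_h)=\int_\Sigma\big(\sigma|\mathbf n_h|-[\gamma]\,\mathsf n(\Theta_h)\cdot\mathbf n_h\big)+\int_\Omega(\gamma\cdot\chi_h)\dv\mathsf n .
\end{equation}
So $E'(h)$ is a functional as in Lemma \ref{P}.3, and $\mathsf F,\mathsf F_0$ are smooth pointwise functions of $x,n,Ph,\nabla Ph$. Consequently $E':\mathcal U\cap Y\to Z$ and $E'':\mathcal U\to\mathcal L(X,X^*)$ are smooth, and $E'''(h)$ is bounded on $X\times X_\infty\times X$.

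Define $a_h(w,\varphi)=\int_\Omega\nabla(w\circ\Theta_h^{-1}):\nabla(\varphi\circ\Theta_h^{-1})$. This form on $\cH$ depends smoothly on $h\in\mathcal U$. For $w=\mu\circ\Theta_h$ we are led to the system
\begin{subequations}\label{TS}
\begin{align}
a_h(w,\varphi)+(m(h)\partial_th,[\varphi])&=0\qquad\text{for all }\varphi\in\cH,\label{TS1}\\
E'(h)&=m(h)^*[w]\qquad\text{in }X^*.\label{TS2}
\end{align}
\end{subequations}
Equation \eqref{TS2} is \eqref{S2} for the fields which generate variations of $h$. We show in Section 5 that it implies \eqref{S2} for all fields.

\begin{lemma}\label{second}
We have $A:=E''(0)=A^\sharp+A_1+A_2$. Both as operators $X\to X^*$ and as operators $Y\to Z$, $A_2$ is compact and $A_1$ has norm at most $C\varepsilon$, with $C$ independent of $Q$.
\end{lemma}
\begin{proof}
Put $\xi=QP\zeta$, $\xi'=QP\eta$ and $\nu=\sigma n-[\gamma]\mathsf n$. Differentiating \eqref{Eh} twice gives
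\[
\langle A\zeta,\eta\rangle=\int_\Sigma\sigma\sum_{k=1}^2(n\cdot\partial_k\xi)(n\cdot\partial_k\xi')+\mathcal N(\nu;\xi,\xi')+\dots,
\]
where
\[
\mathcal N(\nu;\xi,\xi')=\int_\Sigma\nu\cdot(\partial_1\xi\times\partial_2\xi'+\partial_1\xi'\times\partial_2\xi).
\]
The omitted terms have $C^\beta$ coefficients and contain at most one derivative. They are compact $X\to X^*$. By Lemma \ref{P} they are bounded $X_\infty\to Z$, hence compact $Y\to Z$. Up to such terms, \eqref{Q0} gives
\[
n\cdot\partial_k\xi=\varrho^{-1}\partial_k\zeta+n\cdot(Q-Q_0)\partial_kP\zeta,
\]
and this accounts for $A^\sharp+A_1$.

It remains to show that $\mathcal N$ is compact. We use the structure behind paired calibrations \cite{LM}: by \eqref{Y1} and \eqref{Y2}, $\nu$ is a cocycle and is tangent to the wall on contact lines. Suppose first that $\nu_{ij}=\nu_i-\nu_j$ with smooth fields $\nu_i$ tangent to the wall. By Stokes' theorem, $\mathcal N$ is a sum of terms containing $\nabla\nu$, $\nabla\xi$ and $\xi'$, and of the integrals of $\nu_{ij}\cdot(\partial_s\xi\times\xi')$ over the oriented boundaries of the faces. These cancel on triple lines. On contact lines $\nu$ and $\xi'$ are tangent to the wall, so only $\mathsf n\cdot\partial_s\xi=-\xi\cdot\partial_s\mathsf n$ contributes. In a chart, an edge integral of $\xi'$ with $C^\alpha$ density is a functional as in Lemma \ref{P}.3, by integration in the direction transversal to the edge. Thus all remaining terms are compact.

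In general, extend $P\nu$ to $C^\beta$ fields $\nu_i$ on $\overline\Omega$. Replace them by $\nu_i-\psi_\delta(\nu_i\cdot\nabla d)\nabla d$, where $\psi_\delta$ cuts off at distance $\delta$ from the wall. As $\nu\cdot\nabla d=0$ on contact lines, this changes $\nu$ by $O(\delta^{\beta-\alpha})$ in $C^\alpha$. Now mollify $\nu_i$ in this formula. We see that $\mathcal N$ is a limit of compact operators in both norms.
\end{proof}

In particular there are $\omega,c>0$ such that, after shrinking $\mathcal U$,
\begin{equation}\label{Garding}
\langle E''(h)\zeta,\zeta\rangle+\omega|\zeta|_{L_2}^2\ge c|\zeta|_X^2,\qquad h\in\mathcal U,\ \zeta\in X .
\end{equation}
The next lemma is what allows us to deal with the constraint at the vertices.

\begin{lemma}\label{vertex}
If $h\in Y$ is small and $\tr E'(h)\in\mathcal C$, then $\tr E'(h)=0$. Moreover $AY\subset Z_0$, and $A+\omega:Y\to Z_0$ is an isomorphism.
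\end{lemma}
\begin{proof}
Fix a vertex $v$. Let $(k,k')=(3,3)$ if $v\in\Omega$ and $(k,k')=(2,1)$ if $v\in\partial\Omega$. The $1$-jet of $h$ at $v$ is a pair $(h(v),l)\in\R^k\times\mathcal L_v$. By Lemma \ref{P}.4, $\tr_vE'(h)=\phi(h(v),l)$ for a smooth function $\phi$.

The Stokes argument above shows that $\mathcal N=0$ on a cone, if $\nu$ is a constant cocycle and $\nu,\xi,\xi'$ are tangent to the flat wall on the contact lines. This has two consequences. First, $\partial_l\phi(0)=A_v$, because $Q(v)=Q_0(v)$. Second, $\phi=0$ whenever the tangent cone of $\Gamma_h$ at $\Theta_h(v)$ satisfies the angle conditions. Indeed, $\phi$ is given by $\mathcal N$, with $\nu$ formed from that cone and $\xi$ the piecewise linear part of $\Theta_h$ at $v$.

The jet determines the point $\Theta_h(v)$ and the directions of the four edges there. If $v\in\partial\Omega$, the point lies on the wall and three of the directions are tangent to it. This correspondence is a local diffeomorphism onto all such configurations. To see this, note that its differential is block triangular. By \eqref{Q0}, $h(v)$ corresponds bijectively to the displacement of the point. The function $l$ is determined by its slopes along the edges, which can be prescribed independently, and the slopes along one edge correspond bijectively to the variations of its direction.

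Consider the rigid motions near the identity. If $v\in\partial\Omega$, take only those which map $v$ to a point of the wall and preserve the wall normal there. Their images of $K_v$ give a manifold $\mathcal M$ of jets, of dimension $k+k'$. It projects submersively onto $h(v)$, and $\phi=0$ on $\mathcal M$. Hence $\phi'(0)$ has the same range as $A_v$, which means $AY\subset Z_0$.

By Lemma \ref{cone}, $\dim\ker A_v=k'$. Thus $(1-q)\phi$ is a submersion onto the range of $A_v$, and its zero set is a manifold of dimension $k+k'$. This manifold contains $\mathcal M$, so the two agree near zero. This is the first claim.

Finally $A+\omega=p(A+\omega)$ on $Y$. By Theorem \ref{Schauder} and Lemma \ref{second}, it is a Fredholm operator $Y\to Z_0$ of index zero. It is injective by \eqref{Garding}.
\end{proof}

\section{Maximal Regularity for the Linearized Problem}
Put $m_0=m(0)$ and $\hat a(y,\varphi)=a_0(y,\varphi)+([y],[\varphi])$, which is coercive on $\cH$. We study the shifted problem
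\begin{subequations}\label{L}
\begin{align}
\hat a(y,\varphi)+(m_0\partial_tz,[\varphi])&=\langle g_1,\varphi\rangle+(g_2,[\varphi])\qquad\text{for all }\varphi\in\cH,\label{L1}\\
(A+\omega)z-m_0^*[y]&=g_3+g_4,\qquad z(0)=0 .\label{L2}
\end{align}
\end{subequations}

\subsection{The Resolvent Problem}
\begin{lemma}\label{res}
Let $\operatorname{Re}\lambda\ge1$ and $\ell=|\lambda|^{-1/3}$. Replace $\partial_t$ by $\lambda$ in \eqref{L}. Then there is a unique solution $(z,y)$ in the complexification of $X\times\cH$, and
\[
|z|_X+\ell^{-1}|z|_{L_2}+\ell^{3/2}|y|_\cH+\ell|[y]|_{L_2}\le CD,
\]
where $D=\ell^{3/2}|g_1|_{\cH^*}+\ell^2|g_2|_{L_2}+|g_3|_{X^*}+\ell|g_4|_{L_2}$.
\end{lemma}
\begin{proof}
Eliminating $y$ gives an equation for $z$ with operator $A+\omega+\lambda B$, where $B$ is symmetric and nonnegative. The Lax--Milgram lemma applies. Write $|\cdot|$ for the norm of $L_2$ and $U=|z|_X+\ell^{3/2}|y|_\cH$.

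We test \eqref{L1} with $y$ and \eqref{L2} with $z$, and eliminate the coupling term. The left-hand side becomes $\hat a(y,y)+\lambda\langle(A+\omega)z,z\rangle$, whose modulus is at least $c\ell^{-3}U^2$. Hence
\begin{equation}\label{r1}
U^2\le CD\big(U+\ell|[y]|+\ell^{-1}|z|\big).
\end{equation}
Let $S$ be the spectral projection of $\Lambda$ for $[0,\ell^{-1}]$. Then $|u-Su|\le C\ell^{1/4}|u|_{H^{1/4}}$, $|Su|_X\le C\ell^{-1}|u|$ and $|\mathcal JSu|_\cH\le C\ell^{-1/2}|u|$.

Test \eqref{L2} with $S[y]$. Using \eqref{mpos} and $|[y]|_{H^{1/4}}^2\le C|[y]|\,|y|_\cH$ we find
\[
c|[y]|^2\le C\ell^{-1}|[y]|(U+D)+C|[y]|^{3/2}(\ell^{1/2}|y|_\cH)^{1/2}.
\]
Thus $\ell|[y]|\le C(U+D)$. Next test \eqref{L1} with $\mathcal JSz$ and divide by $\lambda$. With $|z|_{H^{1/4}}\le C|z|^{3/4}|z|_X^{1/4}$ this gives
\[
c|z|^2\le C\ell|z|(U+D)+C|z|^{7/4}(\ell|z|_X)^{1/4}.
\]
Thus $\ell^{-1}|z|\le C(U+D)$. Inserting both bounds in \eqref{r1} yields $U\le CD$.
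\end{proof}

\subsection{The Time-Dependent Problem}
Put
\[
\mathbb K=\W{7/12}(L_2)\cap\W{13/24}(L_r),\qquad\mathbb G=\W{11/12}(X^*)\cap\W{13/24}(Z),
\]
and let $\mathbb G_0$ consist of the elements of $\mathbb G$ with values in $Z_0$. The data space is
\[
\mathbb F=\W{5/12}(\cH^*)\times\W{1/4}(L_2)\times\mathbb G_0\times\mathbb K .
\]
The solution space $\mathbb E$ consists of the pairs $(z,y)$ with
\[
z\in\W{11/12}(X)\cap\W{13/24}(Y),\quad\partial_tz\in\W{1/4}(L_2),\quad y\in\W{5/12}(\cH),\quad[y]\in\mathbb K .
\]

\begin{theorem}\label{MR}
Problem \eqref{L} has a linear solution operator $\mathcal S:\mathbb F\to\mathbb E$, bounded uniformly in $T\le1$.
\end{theorem}
\begin{proof}
Extend the data to $\R$ by reflection at $T$, take Laplace transforms, and solve by Lemma \ref{res}. The solution is holomorphic in $\lambda$ with polynomial bounds, so its inverse transform vanishes for $t<0$. Multiply the estimate of the lemma by $|\lambda|^{11/12}$ and use Plancherel's theorem on $\operatorname{Re}\lambda=1$. This bounds $z$ in $\W{11/12}(X)$, $\partial_tz$ in $\W{1/4}(L_2)$, $y$ in $\W{5/12}(\cH)$ and $[y]$ in $\W{7/12}(L_2)$.

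The trace embedding gives $[y]\in\W{5/12}(L_4)$. Lemma \ref{time}.2 with $\theta=1/4$ then gives $[y]\in\W{13/24}(L_r)$. By \eqref{L2} and Lemma \ref{vertex},
\[
z=(A+\omega)^{-1}(g_3+g_4+m_0^*[y])\in\W{13/24}(Y).\qedhere
\]
\end{proof}

\section{Nonlinear Well-Posedness}
We can now state the main result.

\begin{theorem}\label{main}
Let $\Gamma_0$ be a regular partition which satisfies \eqref{Y1} and \eqref{Y2}, and whose faces have mean curvature in $H^{1/4}$. Then there is $T>0$ such that \eqref{MS} has exactly one strong solution on $[0,T]$.

With $\Sigma=\Gamma_0$, it has the form $\Gamma(t)=\Gamma_{h(t)}$, and $(h,\mu\circ\Theta_h)$ belongs to the class \eqref{class}. In particular the faces are $C^{1,\alpha}$ up to their edges and vertices. The angle conditions hold at all times and at all points of the edges, and \eqref{energy} holds for almost every $t$.
\end{theorem}

We first solve the transformed system.

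\begin{lemma}\label{local}
There is $\delta_0>0$ such that for all $0<\delta\le\delta_0$ and $R>0$ there is $T>0$ with the following property. If
\[
|h_0|_Y\le\delta,\qquad E'(h_0)=m(h_0)^*\kappa_0,\qquad|\kappa_0|_{H^{1/4}}\le R,
\]
then \eqref{TS} has a solution in the class \eqref{class} with $h(0)=h_0$ and $\sup|h|_Y\le2\delta$.
\end{lemma}
\begin{proof}
\emph{Step 1: Reduction to zero initial data.} Put $w_*(t)=\mathcal Je^{-t\Lambda^3}\kappa_0$. By scaling, the $\W s$-norm of $e^{-t\lambda^3}$ for $s<1/2$, and that of $e^{-t\lambda^3}-1$ for $s>1/2$, is at most $C\lambda^{3s-3/2}$. We expand $\kappa_0$ in eigenfunctions of $\Lambda$ and use $H^{1/8}\hookrightarrow L_r$. This gives
\[
\|w_*\|_{5/12,\cH}+\|[w_*]-\kappa_0\|_{\mathbb K}+|\kappa_0|_{L_r}\le CR .
\]
Write $h=h_0+z$, $w=w_*+y$ and $u=(z,y)$. Then \eqref{TS} is \eqref{L} with
\begin{align*}
g_1(u)&=a_0(y,\cdot)-a_h(w,\cdot),\\
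g_2(u)&=[y]+(m_0-m(h))\partial_tz,\\
g_3(u)&=Az-E'(h)+E'(h_0),\\
g_4(u)&=\omega z+m(h)^*[w]-m(h_0)^*\kappa_0-m_0^*[y].
\end{align*}
In general $g_3(u)$ does not take values in $Z_0$. With the operator $\mathcal R$ of Theorem \ref{ext} we therefore solve
\begin{equation}\label{FP}
u=\mathcal S\big(g_1(u),\ g_2(u),\ g_3(u)-\mathcal Rq\tr g_3(u),\ g_4(u)\big).
\end{equation}
At $u=0$ the right-hand side has norm at most $C_*R$. We work in the ball of radius $2C_*R$ in $\mathbb E$.

\emph{Step 2: Contraction estimates.} Let $u,\tilde u$ lie in this ball and put $D=\|u-\tilde u\|_{\mathbb E}$. We write $o(1)$ for quantities tending to zero with $T$, uniformly for fixed $R$. Constants $C$ do not depend on $R$, $\delta$ or $T$. By Lemma \ref{time}.1, $\sup|z|_Y=o(1)$ and $\sup|z-\tilde z|_Y=o(1)D$.

We have $g_3(u)-g_3(\tilde u)=\mathsf B(z-\tilde z)$ with
\[
\mathsf B=\int_0^1\big(A-E''(\tilde h+\tau(h-\tilde h))\big)\,d\tau .
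\]
The norm of $\mathsf B(t)$ is at most $C\delta+o(1)$ in $\mathcal L(X,X^*)$ and in $\mathcal L(Y,Z)$. Denote the increment between two times by $\triangle$. Then
\[
|(\triangle\mathsf B)\zeta|_{X^*}\le C(|\triangle z|_X+|\triangle\tilde z|_X)|\zeta|_Y,\qquad
|(\triangle\mathsf B)\zeta|_Z\le C(|\triangle z|_Y+|\triangle\tilde z|_Y)|\zeta|_Y .
\]
Therefore $\|g_3(u)-g_3(\tilde u)\|_{\mathbb G}\le(C\delta+o(1))D$.

The same argument bounds $a_h-a_{\tilde h}$ in $\W{13/24}(\mathcal L(\cH,\cH^*))$, and
\[
b:=M(h)-M(\tilde h)\quad\text{in}\quad\W{11/12}(L_2)\cap\W{13/24}(C^\alpha),
\]
by $(C+o(1))D$. It also applies to the pair $h,h_0$. Lemma \ref{time}.3 now shows that $g_1$ and $g_2$ have Lipschitz constant $C\delta+o(1)$. For the term $[y]$ in $g_2$ we use Lemma \ref{time}.1.

For $g_4$ we interpolate. Lemma \ref{time}.2 bounds $b$ in $\W{113/192}(L_{16})$. Since $|b|_{L_\infty}^{1+\alpha}\le C|b|_{L_2}^\alpha|b|_{C^\alpha}$, it also bounds $b$ in $\W{s_1}(L_\infty)$, where
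\begin{equation}\label{s1}
s_1=\frac1{1+\alpha}\Big(\frac{11}{12}\alpha+\frac{13}{24}\Big)>\frac{13}{24}.
\end{equation}
As $113/192>7/12$, we get
\[
\sup|b|_{L_\infty}+\|b\|_{7/12,L_{16}}+\|b\|_{13/24,L_\infty}=o(1)D .
\]
Because $1/16+1/r=1/2$, taking increments gives
\[
\|bk\|_{\mathbb K}\le o(1)D\big(|k(0)|_{L_r}+\|k-k(0)\|_{\mathbb K}\big).
\]
We apply this with $k=[w]$, and its analogue for $M(\tilde h)-M(h_0)$ with $k=[y-\tilde y]$, in
\begin{align*}
g_4(u)-g_4(\tilde u)={}&\omega(z-\tilde z)+P^*(b[w])+P^*\big((M(\tilde h)-M(h_0))[y-\tilde y]\big)\\
&+(m(h_0)-m_0)^*[y-\tilde y].
\end{align*}
The first term is $o(1)D$ by Lemma \ref{time}.1, and the last is at most $C\delta D$.

So the map in \eqref{FP} has Lipschitz constant $C\delta+o(1)$. Choosing $\delta_0$ and then $T$ small, we obtain a fixed point with $\sup|z|_Y\le\delta$.

\emph{Step 3: The defect vanishes.} Put $c(t)=q\tr g_3(u)(t)\in\mathcal C$. The fixed point satisfies \eqref{TS1} and
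\[
E'(h)=m(h)^*[w]-\mathcal Rc .
\]
As $m(h)^*[w]\in L_r$, taking vertex traces gives $\tr E'(h(t))=-c(t)\in\mathcal C$. By Lemma \ref{vertex}, $c=0$. Hence \eqref{TS2} holds.
\end{proof}

The return to \eqref{S2} and the uniqueness both rest on a stationary inequality. The resulting monotonicity argument is modelled on the one for non-convex gradient flows in Hilbert spaces \cite{DMT}.

\begin{lemma}\label{static}
Let $\mathcal U$ be small, $h,h+\zeta\in\mathcal U$, and $D=|\chi_{h+\zeta}-\chi_h|_{H^{-1}}$. Then
\begin{equation}\label{interp}
|\zeta|_{L_2}\le C|\zeta|_X^{1/3}D^{2/3}.
\end{equation}
Suppose in addition that $\mu\in\cH$ and $V\in L_2(\Gamma_h)$ satisfy the second equality in \eqref{S1}, and that $E'(h)=m(h)^*[\mu\circ\Theta_h]$. Then
\begin{equation}\label{prox}
E(h+\zeta)-E(h)-\int_\Omega\mu\cdot(\chi_{h+\zeta}-\chi_h)\ge-C\big(1+|\mu|_\cH^6+|V|_{L_2}^3\big)D^2 .
\end{equation}
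\end{lemma}
\begin{proof}
The field $-Qe_i$ is tangent to the wall and points strictly into $\Omega_i$ along each of its faces. Its flow gives bi-Lipschitz coordinates $(x,s)\in(\Sigma\cap\partial\Omega_i)\times[0,s_0]$ on a collar in $\Omega_i$. Let $g=P\zeta\neq0$, and let $\epsilon$ be a small number with $|\nabla g|\le\epsilon$ and $|g|\le\epsilon s_0/2$ for all $\zeta$ in question. Put
\[
\varphi_0(x,s)=g(x)\Big(1-\frac s{\ell+|g(x)|/\epsilon}\Big)_+,\qquad\ell=\frac{s_0|g|_{L_2}}{2|g|_{H^1}},
\]
and extend by zero. Then $\varphi_0=g$ on $\Sigma$. On its support,
\[
|\nabla\varphi_0|\le C\Big(|\nabla g|+\frac{|g|}{\ell+|g|/\epsilon}\Big)\le C\epsilon .
\]
Integrating in $s$ gives
\[
|\varphi_0|_{H^1}^2\le C\int_\Sigma\big(\ell|\nabla g|^2+|g||\nabla g|+|g|^2/\ell\big)\le C|\zeta|_{L_2}|\zeta|_X .
\]
For $\varphi=\varphi_0\circ\Theta_h^{-1}$ and $0\le\tau\le1$ we have $|\varphi\circ\Theta_{h+\tau\zeta}-g|\le C\epsilon|g|$ on $\Sigma$. So \eqref{transport} and \eqref{mpos} yield
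\[
c|\zeta|_{L_2}^2\le\int_\Omega\varphi\cdot(\chi_{h+\zeta}-\chi_h)\le CD|\zeta|_{L_2}^{1/2}|\zeta|_X^{1/2},
\]
which is \eqref{interp}.

To prove \eqref{prox}, expand $E$ by \eqref{Garding} and the integral by \eqref{transport}. The first-order terms cancel. The variation of $m$ contributes at most $C|\mu|_\cH|\zeta|_X|\zeta|_{L_4}$. By Lemma \ref{pot}, the variation of $\mu\circ\Theta$ contributes at most $C|V|_{L_2}|\zeta|_{L_4}^2$. So the left-hand side is at least
\[
c|\zeta|_X^2-C|\zeta|_{L_2}^2-C|\mu|_\cH|\zeta|_X|\zeta|_{L_4}-C|V|_{L_2}|\zeta|_{L_4}^2 .
\]
Now $|\zeta|_{L_4}\le C|\zeta|_{L_2}^{1/2}|\zeta|_X^{1/2}\le C|\zeta|_X^{2/3}D^{1/3}$, and Young's inequality finishes the proof.
\end{proof}

We take $\delta_0$ so small that Lemma \ref{graph} represents by a height in $\mathcal U$ every deformation sufficiently close to some $\Theta_h$ with $|h|_Y\le2\delta_0$.

\begin{proof}[Proof of Theorem \ref{main}]
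Take $\Sigma=\Gamma_0$, $h_0=0$ and $\kappa_0=\sigma H$. The Gauss--Green formula gives $E'(0)=m_0^*\kappa_0$, so Lemma \ref{local} applies. The rest of the proof holds for every solution given by that lemma.

\emph{Existence.} Put $\mu=w\circ\Theta_h^{-1}$ and $V\circ\Theta_h=m(h)\partial_th/|\mathbf n_h|$. The class \eqref{class} gives $h\in C([0,T];Y)$, $\mu\in L_{12}(\cH)$ and $|V|_{L_2}\in L_4(0,T)$. Equation \eqref{S1} follows from \eqref{TS1} and \eqref{transport}, after mollifying $h$ in time.

Fix a time at which \eqref{TS} holds, and a Lipschitz field $\xi$ tangent to the wall. Let $\Phi_\tau(x)=\Xi(x,\tau\xi(x))$, and let $\chi^\tau$ belong to $\Phi_\tau(\Gamma_h)$. For small $|\tau|$ this partition has a height function in $\mathcal U$, and $|\chi^\tau-\chi^0|_{H^{-1}}\le C|\tau|$. By \eqref{prox}, the differentiable function
\[
j(\tau)=E(\Phi_\tau(\Gamma_h))-\int_\Omega\mu\cdot\chi^\tau
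\]
satisfies $j(\tau)\ge j(0)-C\tau^2$. Hence $j'(0)=0$, which is \eqref{S2}. The angle conditions extend to all times by continuity of the normals.

The function $k=m(h)^*[w]=E'(h)$ is continuous in time with values in $L_2$. By \eqref{Garding},
\[
E(h(t'))-E(h(t))\ge(k(t),h(t')-h(t))-C|h(t')-h(t)|_{L_2}^2 .
\]
Exchanging $t$ and $t'$, we see that $E(h(t))$ is absolutely continuous with derivative $(k,\partial_th)$. By \eqref{TS1} this equals $-a_h(w,w)$, which proves \eqref{energy}.

\emph{Uniqueness.} Let $\tilde\Gamma(t)=\tilde\Phi_t(\Gamma_0)$ be another strong solution, and suppose that the two agree at a time $t_0$. Then $\tilde\Gamma(t)=\tilde\Phi_t\circ\tilde\Phi_{t_0}^{-1}\circ\Theta_{h(t_0)}(\Sigma)$. So for $t$ near $t_0$ we have $\tilde\Gamma(t)=\Gamma_{\tilde h(t)}$ with $\tilde h(t)\in\mathcal U$, and \eqref{S2} implies \eqref{TS2} for $\tilde h$. Adding \eqref{prox} for the two solutions gives
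\[
\int_\Omega(\mu-\tilde\mu)\cdot(\chi-\tilde\chi)\ge-K(t)|\chi-\tilde\chi|_{H^{-1}}^2,
\]
where $K$ is integrable by Definition \ref{defsol}. The difference $\chi-\tilde\chi$ has mean zero, so we may use the norm defined by the inverse Neumann Laplacian. Then \eqref{S1} yields
\begin{equation}\label{Gron}
\frac12\frac d{dt}|\chi-\tilde\chi|_{H^{-1}}^2=-\int_\Omega(\mu-\tilde\mu)\cdot(\chi-\tilde\chi)\le K(t)|\chi-\tilde\chi|_{H^{-1}}^2 .
\end{equation}
By Gronwall's lemma the solutions agree for a while after $t_0$. The set of times at which they agree is closed, so they agree on $[0,T]$. Finally $\chi$ determines $V$ and $\nabla\mu$ by \eqref{S1}, and then $\mu$ by \eqref{S2}.
\end{proof}

\begin{remark}
Inequality \eqref{Gron} holds for any two solutions from Lemma \ref{local} with equal phase volumes. These solutions therefore depend Lipschitz continuously on their initial data in $H^{-1}$. By \eqref{interp} and interpolation, $h$ depends on the data H\"older continuously in $C([0,T];C^1)$.
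\end{remark}

\section{Convergence to Equilibria}
By \eqref{energy}, a stationary solution has a constant potential. We call a partition an \emph{equilibrium} if it satisfies \eqref{S2} with $\mu=c_*\in\R^N_0$. It is a \emph{local minimizer} if no deformation which is $W^1_\infty$-close to the identity and preserves the volume of each phase lowers $E$.

In this section $\Sigma$ is a regular equilibrium with potential $c_*$. We assume that $\partial\Omega$ is real analytic or that $\Sigma\cap\partial\Omega=\emptyset$. In the first case we take for $\mathsf n$ the harmonic extension, which is analytic up to the boundary. In the second we let $\mathsf n$ and the cut-off in $\Xi$ vanish near $\Sigma$. Then $E':\mathcal U\cap Y\to Z$ is analytic.

We need a gradient inequality of {\L}ojasiewicz--Simon type. The proof follows the finite-dimensional reduction in \cite{Sim}, with Lemma \ref{vertex} making up for the missing surjectivity.

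\begin{lemma}\label{LS}
There are $\theta\in(0,1/2]$ and $C$ such that the following holds. If $h\in Y$ is small and $E'(h)=m(h)^*[w]$ with $w\in\cH$, then
\begin{equation}\label{ell}
|h|_Y+|w-c_*|_\cH\le C\big(|h|_{X_\infty}+|\nabla w|_{L_2}\big).
\end{equation}
If moreover $\Gamma_h$ and $\Sigma$ have the same phase volumes, then
\begin{equation}\label{LSi}
|E(h)-E(0)|^{1-\theta}\le C|\nabla w|_{L_2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\bar w$ be the mean of $w$. Subtracting $E'(0)=m_0^*[c_*]$ from the equation shows that $m(h)^*[\bar w-c_*]$ is bounded in $X^*$ by the right-hand side of \eqref{ell}. The map $c\mapsto m_0^*[c]$ is injective on $\R^N_0$, so the bound for $w-c_*$ follows. The bound for $h$ follows from Lemma \ref{vertex} and
\[
(A+\omega)h=\omega h+\big(Ah-E'(h)+E'(0)\big)+m(h)^*[w]-m_0^*[c_*],
\]
since the bracket is $O(|h|_Y^2)$ in $Z$.

Let a hat denote the product of a space with $\R^N_0$. For $u=(h,c)\in\hat Y$ put
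\[
L(u)=E(h)-(c_*+c)\cdot\int_\Omega(\chi_h-\chi_0).
\]
Then $L'(0)=0$, and $L''(0)$ is a compact perturbation of $(A+\omega)\oplus\id$. It is thus a Fredholm operator of index zero both $\hat X\to\hat X^*$ and $\hat Y\to\hat Z_0$. Let $\Pi$ be the $L_2$-orthogonal projection onto its kernel $\mathcal K\subset\hat X\subset\hat Z_0$. By symmetry $L''(0)+\Pi$ is injective, hence an isomorphism in both settings.

So $p(L'+\Pi)$ has an analytic local inverse, and we let $\psi$ be its restriction to $\mathcal K$. For $k\in\mathcal K$, the difference $(L'+\Pi)(\psi(k))-k$ lies in $\ker p=\mathsf R_1\mathcal C$. All its terms other than $E'$ have vertex trace zero. Lemma \ref{vertex} therefore gives $(L'+\Pi)(\psi(k))=k$.

For small $u\in\hat Y$ put $u'=\psi(\Pi u)$. Then $(L'+\Pi)(u)-(L'+\Pi)(u')=L'(u)$. Near zero $L''$ is close to $L''(0)$ in $\mathcal L(\hat X,\hat X^*)$, so $|u-u'|_{\hat X}\le C|L'(u)|_{\hat X^*}$. It follows that
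\[
|L'(u')|_{\hat X^*}\le C|L'(u)|_{\hat X^*},\qquad|L(u)-L(u')|\le C|L'(u)|_{\hat X^*}^2 .
\]
The classical {\L}ojasiewicz inequality for the analytic function $L\circ\psi$ on $\mathcal K$ now gives
\[
|L(u)-L(0)|^{1-\theta}\le C|L'(u)|_{\hat X^*}.
\]
If $|\nabla w|_{L_2}$ is small, \eqref{ell} allows us to take $u=(h,\bar w-c_*)$. Then $L(u)=E(h)$ and $L'(u)=(m(h)^*[w-\bar w],0)$, which gives \eqref{LSi}. Otherwise \eqref{LSi} is trivial.
\end{proof}

\begin{theorem}\label{stab}
Let $\Sigma$ be as above and a local minimizer. For all $R,\epsilon>0$ there is $\delta'>0$ with the following property. Let $\Gamma_0=\Phi(\Sigma)$ for a deformation with $|\Phi-\id|_{C^{1,\beta}}\le\delta'$. Suppose that $\Gamma_0$ satisfies \eqref{Y1} and \eqref{Y2}, has the same phase volumes as $\Sigma$, and has mean curvatures of norm at most $R$ in $H^{1/4}$.

Then the strong solution exists for all $t\ge0$ and has the form $\Gamma_{h(t)}$ with $|h(t)|_Y\le\epsilon$. As $t\to\infty$, $h(t)$ converges in $C^1$ to the height function of an equilibrium with the same energy as $\Sigma$.
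\end{theorem}
\begin{proof}
Fix $\delta\le\min\{\delta_0,\epsilon/2\}$ so small that Lemma \ref{LS} and the minimality apply for $|h|_Y\le2\delta$. By Lemma \ref{graph}, $\Gamma_0=\Gamma_{h_0}$ with $|h_0|_Y\to0$ as $\delta'\to0$. Choose $R'$ bounding the $H^{1/4}$-norms of $\sigma H\circ\Theta_{h_0}$ and of all $[w]$ with $|w-c_*|_\cH\le1$. Let $T$ belong to $\delta$ and $R'$ in Lemma \ref{local}.

As long as $|h|_Y\le2\delta$, the function $e(t)=E(h(t))-E(0)$ is nonnegative. Where it is positive, \eqref{energy} and \eqref{LSi} give $-\frac d{dt}e^\theta\ge c|\nabla\mu|_{L_2}$. Once it vanishes, so does $\nabla\mu$. By \eqref{S1},
\begin{equation}\label{length}
\int_0^t|\partial_t\chi|_{H^{-1}}\le C\int_0^t|\nabla\mu|_{L_2}\le Ce(0)^\theta .
\end{equation}
Hence $\chi(t)$ stays close to $\chi_0$ in $H^{-1}$. By \eqref{interp} and interpolation with the bound in $Y$, $|h(t)|_{X_\infty}\le\epsilon'$, where $\epsilon'\to0$ as $\delta'\to0$, uniformly in $t$.

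Suppose that the solution has been constructed, with $|h|_Y\le2\delta$, up to a time $t_1\ge T$. By \eqref{energy} there is $t_2\in(t_1-T/2,t_1)$ at which \eqref{TS2} holds and $|\nabla\mu(t_2)|_{L_2}^2\le4e(0)/T$. If $\delta'$ is small, independently of $t_1$, then \eqref{ell} gives $|h(t_2)|_Y\le\delta$ and $|w(t_2)-c_*|_\cH\le1$. Lemma \ref{local} with $\kappa_0=[w(t_2)]$ continues the solution up to $t_2+T\ge t_1+T/2$, again with $|h|_Y\le2\delta$. So the solution is global.

By \eqref{length}, $\chi(t)$ converges in $H^{-1}$. By \eqref{interp} and interpolation, $h(t)$ converges in $C^1$ to some $h_\infty$ with $|h_\infty|_Y\le2\delta$. Along a sequence of times $\nabla w\to0$, and $w$ tends to a constant $c$ by \eqref{ell}. Thus $E'(h_\infty)=m(h_\infty)^*[c]$, and $E(h_\infty)=E(0)$ by \eqref{LSi}. As in the proof of Theorem \ref{main}, this implies \eqref{S2} for $\Gamma_{h_\infty}$.
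\end{proof}

\begin{remark}
For equal surface tensions, the standard double and triple bubbles in $\R^3$ minimize area for their volumes \cite{HMRR,MN}. They are stereographic images of partitions of $S^3$ defined by linear functions $f_i$, and they are regular. So Theorem \ref{stab} applies to them in every smooth container that contains them in its interior.
\end{remark}

\appendix
\section{Auxiliary Problems of Elliptic Type}
\subsection{Cones at the vertices}
Let $v$ be a vertex and $K(\rho)=K_v\cap B_\rho$. Call a cocycle $u\in H^1(K(\rho))$ \emph{harmonic} if
\[
\int_{K(\rho)}(\sigma\varrho^{-2})(v)\,\nabla u\cdot\nabla\eta=0
\]
for all $H^1$-cocycles $\eta$ vanishing on $\partial B_\rho$.

\begin{lemma}\label{cone}
The kernel of $A_v$ has dimension $3$ if $v\in\Omega$ and dimension $1$ if $v\in\partial\Omega$. If $u$ is harmonic on $K(\rho)$, there is $l\in\ker A_v$ such that for $0<\tau<1$
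\[
\int_{K(\tau\rho)}|\nabla u|^2\le C\tau^2\int_{K(\rho)}|\nabla u|^2,\qquad
\int_{K(\tau\rho)}|\nabla(u-l)|^2\le C\tau^{2\pi/\vartheta}\int_{K(\rho)}|\nabla u|^2 .
\]
\end{lemma}
\begin{proof}
The link $K_v\cap\partial B_1$ consists of $k=6$ or $k=3$ arcs of length at most $\vartheta$. Consider the form $\int\sigma\varrho^{-2}|u'|^2$ on its cocycles, relative to $\int\sigma\varrho^{-2}|u|^2$, with eigenvalues $\lambda_j^2$ and eigenfunctions $u_j$. Separation of variables gives $u=\sum_jc_j|x|^{\lambda_j}u_j$. The gradients of the terms are orthogonal on each ball for the weight $\sigma\varrho^{-2}$.

Functions with mean zero on every arc form a subspace of codimension at most $k$. On it the Rayleigh quotient is at least $(\pi/\vartheta)^2$. So at most $k$ of the exponents $\lambda_j$ are less than $\pi/\vartheta$.

Rigid motions provide $k$ such exponents. The translations give the constant cocycles $\varrho n\cdot b$, which span a space of dimension $3$, or $2$ at the wall. The rotations give the linear cocycles $l=\varrho n\cdot(b\times x)$, where $b$ is parallel to $n_{\partial\Omega}(v)$ at the wall. They span a space of dimension $3$, or $1$, because $l$ vanishes on a face only if $b$ is normal to it.

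These $l$ are harmonic. Indeed, the conormal flux of $l$ is $(\sigma/\varrho)\,b\cdot\mathsf t$, up to a sign fixed by convention, where $\mathsf t$ is the unit tangent of the oriented boundary of the face. On a contact line $b\cdot\mathsf t=0$. On a triple line with cyclically ordered indices, the three faces have the same $\mathsf t$. They also have the same $\sigma/\varrho$, since $\sum\sigma n=\sum\varrho n=0$. Hence the flux annihilates cocycles.

Thus the exponents below $\pi/\vartheta$ are $0$ and $1$, and the exponent $1$ belongs exactly to the rotations. Take for $l$ the part of $u$ of degree one.
\end{proof}

\subsection{The Schauder estimate}
\begin{theorem}\label{Schauder}
$A^\sharp+1:Y\to Z_0$ is an isomorphism.
\end{theorem}
\begin{proof}
The operator is bounded and injective. Let $g\in Z_0$ have norm at most one. The Lax--Milgram lemma gives a solution $\zeta\in X\hookrightarrow L_r$, and we move the term $\zeta$ into $F_0$.

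At a point of a triple line, freeze the coefficients, identify the three half planes, and multiply each component by $\sqrt\sigma/\varrho$. An orthogonal change of unknowns then gives one Dirichlet and two Neumann problems for the Laplacian. At a contact line we get one Neumann problem. So away from the vertices, Campanato's proof of the Schauder estimates for data of the form \eqref{Z} applies, cf.\ \cite[Chapter 3]{Tro}. It bounds $\nabla\zeta$ locally in $C^\alpha$ by its $L_2$-norm and the data.

In the chart at a vertex $v$ the equation reads
\[
\int\mathsf a\nabla\zeta\cdot\nabla\eta=\int F\cdot\nabla\eta+F_0\eta,\qquad\mathsf a\in C^\beta,\quad\mathsf a(0)=(\sigma\varrho^{-2})(v).
\]
As $g\in Z_0$, there is $l_0\in\mathcal L_v$ with $A_vl_0=\tr_vg$. We replace $\zeta$ by $\zeta-l_0$ and $F$ by $F-F(0)-(\mathsf a-\mathsf a(0))\nabla l_0$, and may thus assume $F(0)=0$. Put
\[
\mathcal D(\rho)=\int_{K(\rho)}|\nabla\zeta|^2,\qquad\mathcal X(\rho)=\min_{l\in\ker A_v}\int_{K(\rho)}|\nabla(\zeta-l)|^2 .
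\]
Let $u$ be harmonic on $K(\rho)$ with $u=\zeta$ on $\partial B_\rho$. Testing with $\zeta-u$ and using Poincar\'e's inequality gives
\[
\int_{K(\rho)}|\nabla(\zeta-u)|^2\le C\rho^{2\beta}\mathcal D(\rho)+C\rho^{2+2\alpha}.
\]
We apply Lemma \ref{cone} to $u$, and to $u$ minus the minimizer in $\mathcal X(\rho)$. This yields
\begin{align*}
\mathcal D(\tau\rho)&\le C(\tau^2+\rho^{2\beta})\mathcal D(\rho)+C\rho^{2+2\alpha},\\
\mathcal X(\tau\rho)&\le C\tau^{2\pi/\vartheta}\mathcal X(\rho)+C\rho^{2\beta}\mathcal D(\rho)+C\rho^{2+2\alpha}.
\end{align*}
The iteration lemma \cite[Chapter III, Lemma 2.1]{Gia} first gives $\mathcal D(\rho)\le C\rho^{2-2(\beta-\alpha)}$. Since $1+\alpha<\pi/\vartheta$, it then gives $\mathcal X(\rho)\le C\rho^{2+2\alpha}$. The minimizers at dyadic radii therefore converge to some $l\in\ker A_v$, and
\[
\int_{K(\rho)}|\nabla(\zeta-l)|^2\le C\rho^{2+2\alpha}.
\]
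The function $\zeta-l$ solves the equation with $F-(\mathsf a-\mathsf a(0))\nabla l$ in place of $F$, and this field vanishes at $0$. Apply the local estimate, rescaled, on the annuli $K(2\rho)\setminus K(\rho/2)$. There $\nabla(\zeta-l)$ is $O(\rho^\alpha)$ and has bounded $C^\alpha$-seminorm. Hence $\nabla\zeta\in C^\alpha$ on each closed sector, and $\zeta\in Y$.
\end{proof}

\subsection{Potentials of surface densities}
We use the following theorem of Coifman, McIntosh and Meyer and of David, see \cite[Part III]{Dav}. If $S,S'\subset\R^3$ are Lipschitz graphs, the maximal truncated Riesz transform
\[
u\mapsto\sup_{\epsilon>0}\Big|\int_{S\setminus B_\epsilon(x)}\frac{x-y}{|x-y|^3}u(y)\,dy\Big|
\]
is bounded from $L_2(S)$ to $L_2(S')$, with a bound depending only on the Lipschitz constants.

\begin{lemma}\label{pot}
Let $h,h+\zeta\in\mathcal U$, and let $\mu$ and $V\in L_2(\Gamma_h)$ satisfy the second equality in \eqref{S1}. Then for $0\le\tau\le1$
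\[
\int_\Sigma|\mu\circ\Theta_{h+\tau\zeta}-\mu\circ\Theta_h|\,|P\zeta|\le C|V|_{L_2}|\zeta|_{L_4}^2 .
\]
\end{lemma}
\begin{proof}
The faces of all $\Gamma_{h'}$, $h'\in\mathcal U$, are covered by a fixed number of Lipschitz graphs with uniform constants. Subtract from $\mu$ the Newtonian potential of its surface source on $\Gamma_h$. The remainder is harmonic in $\Omega$, and by the theorem above its Neumann data are bounded in $L_2(\partial\Omega)$ by $C|V|_{L_2}$. By the classical Fredholm theory \cite[Chapter 3]{Fol}, it is a single layer potential on $\partial\Omega$ plus a constant. So, up to a constant, $\mu$ is the Newtonian potential of a density on $\Gamma_h\cup\partial\Omega$ with $L_2$-norm at most $C|V|_{L_2}$.

Let $\mu^\epsilon$ be a radial mollification of this potential. By Newton's theorem $\nabla\mu^\epsilon$ is an average of truncated Riesz transforms. Hence $|\nabla\mu^\epsilon|_{L_2(\Gamma_{h'})}\le C|V|_{L_2}$, uniformly in $\epsilon$ and $h'$. On $\Sigma$ we have $|\partial_\tau\Theta_{h+\tau\zeta}|\le C|P\zeta|$. The fundamental theorem of calculus and H\"older's inequality give the claim for $\mu^\epsilon$. Now let $\epsilon\to0$, using convergence in $H^1(\Omega)$.
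\end{proof}

\section{The Vertex Trace of the Data}
\begin{theorem}\label{ext}
Let $s_1$ be given by \eqref{s1}. Then $\tr:\mathbb G\to\W{s_1}(\mathcal G)$ is bounded and has a bounded linear right inverse $\mathcal R$. Both bounds are uniform in $T\le1$.
\end{theorem}
\begin{proof}
Boundedness follows from \eqref{trace} and Lemma \ref{time}.2. Given $c\in\W{s_1}(\mathcal G)$, extend it to $\R$ by reflection at $T$. Let $\phi\in C_0^\infty(0,1)$ have integral one, and put $\phi_j=2^j\phi(2^j\cdot)$ for $j\ge0$ and $\phi_{-1}=0$. The functions $c_j=(\phi_j-\phi_{j-1})*c$ vanish for $t<0$ and sum to $c$. By Plancherel's theorem,
\[
\sum_{j\ge0}4^{js_1}\big(|c_j|_{L_2(\R)}^2+4^{-j}|\partial_tc_j|_{L_2(\R)}^2\big)\le C\|c\|_{s_1}^2 .
\]
Define
\[
\mathcal Rc=\sum_{j\ge0}\mathsf R_{\rho_j}c_j,\qquad\rho_j=2^{-j(11/12-s_1)} .
\]
By \eqref{s1}, $\rho_j^{-\alpha}=2^{j(s_1-13/24)}$. So by \eqref{Rrho}, the terms of the series satisfy the same dyadic estimate in $X^*$ with exponent $11/12$, and in $Z$ with exponent $13/24$. For every Banach space $B$, such an estimate with exponent $s\in(0,1)$ implies convergence in $(L_2(\R;B),W^1_2(\R;B))_{s,2}=W^s_2(\R;B)$. Thus $\mathcal Rc\in\mathbb G$ and $\tr\mathcal Rc=\sum_jc_j=c$.
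\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ARW} H. Abels, M. Rauchecker, and M. Wilke. Well-posedness and qualitative behaviour of the Mullins--Sekerka problem with ninety-degree angle boundary contact. \emph{Math. Ann.} 381, 2021.
\bibitem{AA} W. K. Allard and F. J. Almgren. On the radial behavior of minimal surfaces and the uniqueness of their tangent cones. \emph{Ann. of Math.} 113, 1981.
\bibitem{BGS} L. Bronsard, H. Garcke, and B. Stoth. A multi-phase Mullins--Sekerka system: matched asymptotic expansions and an implicit time discretisation for the geometric evolution problem. \emph{Proc. Roy. Soc. Edinburgh A} 128, 1998.
\bibitem{CHY} X. Chen, J. Hong, and F. Yi. Existence, uniqueness, and regularity of classical solutions of the Mullins--Sekerka problem. \emph{Comm. Partial Differential Equations} 21, 1996.
\bibitem{CES} M. Colombo, N. Edelen, and L. Spolaor. The singular set of minimal surfaces near polyhedral cones. \emph{J. Differential Geom.} 120, 2022.
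\bibitem{Dav} G. David. \emph{Wavelets and Singular Integrals on Curves and Surfaces}. Lecture Notes in Math. 1465, Springer, 1991.
\bibitem{DMT} M. Degiovanni, A. Marino, and M. Tosques. Evolution equations with lack of convexity. \emph{Nonlinear Anal.} 9, 1985.
\bibitem{DGK} D. Depner, H. Garcke, and Y. Kohsaka. Mean curvature flow with triple junctions in higher space dimensions. \emph{Arch. Ration. Mech. Anal.} 211, 2014.
\bibitem{ES} J. Escher and G. Simonett. Classical solutions for Hele-Shaw models with surface tension. \emph{Adv. Differential Equations} 2, 1997.
\bibitem{EGN} T. Eto, H. Garcke, and R. N\"urnberg. A structure-preserving finite element method for the multi-phase Mullins--Sekerka problem with triple junctions. arXiv:2309.11948.
\bibitem{FHLS} J. Fischer, S. Hensel, T. Laux, and T. M. Simon. A weak-strong uniqueness principle for the Mullins--Sekerka equation. arXiv:2404.02682.
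\bibitem{Fol} G. B. Folland. \emph{Introduction to Partial Differential Equations}. Second edition, Princeton University Press, 1995.
\bibitem{GG} H. Garcke and M. G\"o{\ss}wein. On the surface diffusion flow with triple junctions in higher space dimensions. arXiv:1907.11682.
\bibitem{Gia} M. Giaquinta. \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}. Princeton University Press, 1983.
\bibitem{HS} S. Hensel and K. Stinson. Weak solutions of Mullins--Sekerka flow as a Hilbert space gradient flow. \emph{Arch. Ration. Mech. Anal.} 248, 2024.
\bibitem{HMRR} M. Hutchings, F. Morgan, M. Ritor\'e, and A. Ros. Proof of the double bubble conjecture. \emph{Ann. of Math.} 155, 2002.
\bibitem{LM} G. Lawlor and F. Morgan. Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms. \emph{Pacific J. Math.} 166, 1994.
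\bibitem{MN} E. Milman and J. Neeman. The structure of isoperimetric bubbles on $\R^n$ and $\mathbb S^n$. \emph{Acta Math.} 234, 2025.
\bibitem{SW} F. Schulze and B. White. A local regularity theorem for mean curvature flow with triple edges. \emph{J. Reine Angew. Math.} 758, 2020.
\bibitem{Sim} L. Simon. Asymptotics for a class of non-linear evolution equations, with applications to geometric problems. \emph{Ann. of Math.} 118, 1983.
\bibitem{Tay} J. E. Taylor. The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces. \emph{Ann. of Math.} 103, 1976.
\bibitem{Tro} G. M. Troianiello. \emph{Elliptic Differential Equations and Obstacle Problems}. Plenum, 1987.
\bibitem{Vog} T. Vogel. Sufficient conditions for capillary surfaces to be energy minima. \emph{Pacific J. Math.} 194, 2000.
\end{thebibliography}
\end{document}
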